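\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\ANP}{\widehat{\mathcal{NP}}}

\title[Newton polygons along gradient canyons: a short proof]
{A short proof of the bi-Lipschitz invariance of Newton polygons along gradient canyons}
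\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migus, P\u aunescu and Tib\u ar attached an augmented Newton polygon to each gradient canyon of degree $>1$ of a holomorphic germ $f:(\C^2,0)\to(\C,0)$, and proved that it is invariant under bi-Lipschitz right-equivalence. We give an elementary proof of their theorem. The polygon records the maximum of $\|\grad f\|$ on small balls centred on a polar arc, and a bi-Lipschitz equivalence changes radii and gradients by bounded factors only. The same estimate constructs the correspondence between canyons, which the earlier proof takes as an input. Apart from calculus, we use only the Newton--Puiseux theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider two holomorphic germs $f,g:(\C^2,0)\to(\C,0)$ related by $f=g\circ\varphi$, for some germ of bi-Lipschitz homeomorphism $\varphi$ of $(\C^2,0)$. It has been known since the work of Henry and Parusi\'nski \cite{HP,HP1} that this equivalence has moduli, and that they can be detected along the polar curve $\{f_x=0\}$, although $\varphi$ need not preserve that curve. P\u aunescu and Tib\u ar \cite{PT} showed that $\varphi$ does induce a bijection between certain neighbourhoods of the polar arcs, namely the gradient canyons of \cite{KKP} of degree $>1$. This bijection underlies the second-level invariants found by Migus, P\u aunescu and Tib\u ar \cite{MPT1} and by Nguyen \cite{Ng}.

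\medskip

In \cite{MPT}, Migus, P\u aunescu and Tib\u ar associate with a polar arc $\gamma$ the \emph{augmented Newton polygon} $\ANP(f_x,\gamma)$. It is spanned by the Newton polygon of $f_x(X+\gamma(Y),Y)$ and the point $(0,h-1)$, where $h=\ord f(\gamma(y),y)$. Their main theorem \cite[Theorem~4.5]{MPT} says that this polygon is a bi-Lipschitz invariant of the canyon of $\gamma$. Their proof, the only one we know of, treats the edges separately according to their slopes. It uses the topological invariance of the Kuo--Lu tree for the lowest edges, the second-level invariants for the intermediate ones, and the results of \cite{PT} for the top one. Our aim is to give a direct proof which needs none of these results and treats the polygon as a whole.

\medskip

\noindent\textbf{Main result.}
Let $f$ and $g$ be mini-regular in $x$; they need not be reduced. We prove that the augmented polygon is constant on each canyon $\cC$ of degree $>1$, that $\varphi$ induces a bijection $\Phi$ between such canyons, which is the bijection of \cite{PT}, and that
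\[
\ANP(f_x,\cC)=\ANP\bigl(g_x,\Phi(\cC)\bigr)\qquad\text{(Theorem~\ref{t:main}).}
\]
The reason is that the polygon has a metric meaning. For $p$ on the polar arc and $q>0$, Proposition~\ref{p:balls} gives
\[
\max_{\|z-p\|\le\|p\|^q}\|\grad f(z)\|\ \asymp\ \|p\|^{s(q)},
\qquad
s(q)=\min\bigl\{qi+j\mid (i,j)\in\ANP(f_x,\gamma)\bigr\},
\]
and the order of magnitude of the left-hand side is unchanged when $(f,p)$ is replaced by $(g,\varphi(p))$. Both this formula and the fact that $\varphi(p)$ lies close to a polar arc of $g$ follow from one estimate, Lemma~\ref{l:grad}, which comes from the Leibniz rule.

\medskip

\noindent\textbf{Relation to earlier work.}
The use of the relation $\|\grad f\|\asymp\|(\grad g)\circ\varphi\|$ to produce invariants goes back to \cite{HP1}. The closest argument to ours is that of Koike and Parusi\'nski \cite[\S2]{KoP}. They encode the Newton polygon of a real analytic germ relative to an arc by its order function, and prove its invariance by comparing the sizes of $f$ and $g$ on horns. We apply their idea to the gradient. Passing from a point to the nearest root of $g_x$, as we do in Lemma~\ref{l:exist}, is a pointwise form of the sliding of an arc towards a polar arc, see \cite{KP} and \cite[Proposition~3.7(a)]{PT}. We also reprove two computations of \cite{PT}: the formula for the gradient degree (Lemma~3.4(i) there) and the bound on the variation of $f$ across a canyon (Proposition~3.7(c) there).

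\medskip

\noindent\textbf{Organisation of the paper.}
The definitions are collected in Section~\ref{s:prelim}. The gradient estimate is proved in Section~\ref{s:newton}, and the theorem in Section~\ref{s:lip}. Section~\ref{s:example} gives an example.

\section{Preliminaries}\label{s:prelim}

All points are taken close to the origin, and all radii are small. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the points and radii involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. The closed ball with centre $p$ and radius $r\ge0$ is $B(p,r)$. We put $\grad f=(f_x,f_y)$, $\ord 0=\infty$ and $t^\infty=0$.

\subsection{Arcs and contact}
By an \emph{arc} we mean a convergent Puiseux series $\alpha(y)$ of order $\ge1$. Series occurring in the same formula are evaluated at the same determination of $y^{1/N}$, where $N$ is a common denominator of their exponents. Changing the determination replaces them by \emph{conjugates}. The points $(\alpha(y),y)$, for all determinations, form an irreducible curve germ $\alpha_*$, homeomorphic to a disc, on which $\|(\alpha(y),y)\|\asymp|y|$.

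Since $\ord\alpha\ge1$, the derivative $d\alpha/dy$ is bounded. Let $p=(\alpha(y_0),y_0)\in\alpha_*$ and $z=(x,y)$. Continuing $\alpha$ along the segment from $y_0$ to $y$, we get
\begin{equation}\label{e:horizontal}
|x-\alpha(y)|\lesssim\|z-p\|\qquad\text{for some determination of }\alpha(y).
\end{equation}

The \emph{contact order} $k(\alpha_*,\beta_*)$ is the largest order of a difference between a conjugate of $\alpha$ and a conjugate of $\beta$. It has the following standard description.

\begin{lemma}\label{l:contact}
For two arcs $\alpha,\beta$ and $e>1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $k(\alpha_*,\beta_*)\ge e$;
\item[(ii)] $\dist(p,\beta_*)\lesssim\|p\|^e$ for all $p\in\alpha_*$;
\item[(iii)] $\dist(z,\alpha_*)+\dist(z,\beta_*)\lesssim\|z\|^e$ along some sequence of non-zero points $z\to0$.
\end{enumerate}
In particular, having contact order $\ge e$ is an equivalence relation.
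\end{lemma}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii) and write $z=(x,y)$. By \eqref{e:horizontal}, after passing to a subsequence and to conjugates, $|x-\alpha(y)|+|x-\beta(y)|\lesssim\|z\|^e$. As $e>1$, this forces $\|z\|\asymp|y|$. Hence $|\alpha(y)-\beta(y)|\lesssim|y|^e$ along the sequence, and $\ord(\alpha-\beta)\ge e$.
\end{proof}

\subsection{Polar arcs and gradient canyons}
Throughout, $f=g\circ\varphi$ with $\varphi$ bi-Lipschitz. Since $\|\varphi(z)\|\asymp\|z\|$, the germs $f$ and $g$ have the same order $m$. Both are assumed \emph{mini-regular in $x$}, which means that $x^m$ occurs in their Taylor series. We take $m\ge2$, since otherwise there are no polar arcs. By the Newton--Puiseux theorem,
\begin{equation}\label{e:factor}
f_x(x,y)=v(x,y)\prod_{i=1}^{m-1}\bigl(x-\gamma_i(y)\bigr),
\end{equation}
where $v$ is a unit and the roots $\gamma_i$ are arcs; likewise for $g_x$.

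For a root $\gamma$ of $f_x$, let $h(\gamma):=\ord f(\gamma(y),y)\in[m,\infty]$. The root is a \emph{polar arc} if $h(\gamma)<\infty$. Its \emph{gradient degree} $d=d(\gamma)$ is then the least $q$ for which $\|\grad f\|$ has the same order along $\gamma(y)+uy^q$, with $u\in\C$ generic, as along $\gamma$. The \emph{gradient canyon} of $\gamma$, said to have degree $d$, is
\[
\GC(\gamma_*):=\{\alpha_*\mid k(\alpha_*,\gamma_*)\ge d\}.
\]
Two polar arcs of the same degree $d>1$ thus have the same canyon if and only if their contact order is $\ge d$.

\subsection{The correspondence of canyons}\label{ss:PT}
Invariance in \cite{MPT} refers to the bijection of \cite[\S5]{PT} between the canyons of degree $>1$ of $f$ and those of $g$; see also \cite[\S2.1]{Ng}. It is defined through \emph{canyon disks}. These are the pieces cut out of the Milnor fibre by a horn around $\gamma_*$, on which $\dist(z,\gamma_*)\lesssim\|z\|^e$, where $e\le d$ is sufficiently close to $d$. When $\GC(\gamma_*)$ corresponds to $\GC(\beta_*)$, the images under $\varphi$ of the disks of the first canyon meet the disks of the second. Therefore
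\begin{equation}\label{e:PT}
\dist(z,\gamma_*)+\dist(\varphi(z),\beta_*)\lesssim\|z\|^e
\quad\text{along a sequence of non-zero points }z\to0.
\end{equation}
We shall not rely on the existence of this bijection. We construct one directly, and use \eqref{e:PT} only to check that it is the same.

\section{The Newton polygon and the size of the gradient}\label{s:newton}

In this section $\gamma$ is a root of $f_x$, $h:=h(\gamma)$, and $c_i:=\ord(\gamma-\gamma_i)\in[1,\infty]$. At least one $c_i$ is infinite.

\begin{definition}[\cite{MPT}]\label{d:ANP}
Let $\gamma$ be a polar arc and write $f_x(X+\gamma(Y),Y)=\sum a_{ij}X^iY^j$. The \emph{augmented Newton polygon} $\ANP(f_x,\gamma)$ is the convex hull of the point $(0,h-1)$ and of the quadrants $(i,j)+\R_{\ge0}^2$ with $a_{ij}\ne0$.
\end{definition}

Like any Newton polygon, it is determined by its supporting lines of negative slope, that is, by the function
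\[
s_\gamma(q):=\min\bigl\{qi+j\mid(i,j)\in\ANP(f_x,\gamma)\bigr\},\qquad q>0.
\]
Give $X$ the weight $q$ and $Y$ the weight $1$. Weighted orders add under multiplication, so \eqref{e:factor} yields
\begin{equation}\label{e:s}
s_\gamma(q)=\min\Bigl\{h-1,\ \sum_{i=1}^{m-1}\min(q,c_i)\Bigr\}.
\end{equation}
This suggests defining, for any root $\gamma$ and small $r,t\ge0$,
\[
P_\gamma(r,t):=\prod_{i=1}^{m-1}(r+t^{c_i}),\qquad W_\gamma(r,t):=t^{h-1}+P_\gamma(r,t).
\]
For a polar arc and fixed $q>0$, formula \eqref{e:s} then reads
\begin{equation}\label{e:Ws}
W_\gamma(t^q,t)\asymp t^{s_\gamma(q)}.
\end{equation}
The functions $P_\gamma$ and $W_\gamma$ are non-decreasing in each variable, and multiplying $r$ or $t$ by a positive constant changes them by a bounded factor. We use this without further mention.

\begin{lemma}\label{l:grad}
Let $z=(x,y)$ and $r:=|x-\gamma(y)|$.
\begin{enumerate}
\item[(a)] One has $\|\grad f(z)\|\lesssim W_\gamma(r,|y|)$.
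\item[(b)] Fix $\varepsilon>0$. If $|x-\gamma_i(y)|\ge\varepsilon r$ for all $i$, then $\|\grad f(z)\|\asymp W_\gamma(r,|y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p:=(\gamma(y),y)$ and $P:=P_\gamma(r,|y|)$. As $f_x(p)=0$, the chain rule gives $f_y(p)=\frac{d}{dy}f(\gamma(y),y)$, whence
\begin{equation}\label{e:onpolar}
\|\grad f(p)\|\asymp|y|^{h-1}.
\end{equation}
Let $y\neq0$. On the horizontal segment $[p,z]$, which has length $r$, the $i$-th factor of the product in \eqref{e:factor} has modulus $\lesssim r+|y|^{c_i}$, and its gradient is bounded. By the Leibniz rule, $r\|\grad f_x\|\lesssim P$ on this segment. Since $\grad f_x=\partial_x\grad f$, integration gives
\begin{equation}\label{e:diff}
\|\grad f(z)-\grad f(p)\|\lesssim P,
\end{equation}
which extends to $y=0$ by continuity. Now \eqref{e:onpolar} and \eqref{e:diff} prove (a).

Under the hypothesis of (b),
\[
r+|y|^{c_i}\asymp r+|\gamma(y)-\gamma_i(y)|\le 2r+|x-\gamma_i(y)|\lesssim|x-\gamma_i(y)|.
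\]
Multiplying over $i$, we get $P\lesssim|f_x(z)|\le\|\grad f(z)\|$. By \eqref{e:onpolar} and \eqref{e:diff}, also $|y|^{h-1}\lesssim\|\grad f(z)\|+P\lesssim\|\grad f(z)\|$.
\end{proof}

\begin{corollary}\label{c:degree}
Let $\gamma$ be a polar arc of degree $d$. Then $h-1$ is the maximum of $s_\gamma$, and $d$ is the least $q$ at which it is attained. Moreover, for $t>0$,
\begin{equation}\label{e:width}
W_\gamma(r,t)\lesssim t^{h-1}\quad\Longleftrightarrow\quad r\lesssim t^d.
\end{equation}
\end{corollary}

\begin{proof}
For generic $u$ we have $\ord(\gamma+uy^q-\gamma_i)\le q$ for all $i$. So Lemma~\ref{l:grad}(b) applies along $\gamma+uy^q$, and $\|\grad f\|$ has order $s_\gamma(q)$ there, by \eqref{e:Ws}. Along $\gamma$ it has order $h-1$. The sum in \eqref{e:s} increases continuously from $0$ to $\infty$, so the first assertion follows, and $\sum_i\min(d,c_i)=h-1$.

Thus $P_\gamma(t^d,t)\asymp t^{h-1}$, which gives ``$\Leftarrow$''. One of the factors of $P_\gamma(r,t)$ equals $r$, so $P_\gamma(r,t)\ge(r/t^d)P_\gamma(t^d,t)$ for $r\ge t^d$. This gives ``$\Rightarrow$''.
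\end{proof}

\begin{proposition}\label{p:balls}
For any root $\gamma$ of $f_x$, uniformly in $p\in\gamma_*$ and $r\ge0$,
\[
\max_{B(p,r)}\|\grad f\|\asymp W_\gamma(r,\|p\|).
\]
\end{proposition}

\begin{proof}
Put $t:=\|p\|$. For $z\in B(p,r)$, Lemma~\ref{l:grad}(a) and \eqref{e:horizontal} give
\[
\|\grad f(z)\|\lesssim W_\gamma(r,t+r)\lesssim W_\gamma(r,t).
\]
The last step holds because $(t+r)^{c_i}\lesssim t^{c_i}+r$ and $(t+r)^{h-1}\lesssim t^{h-1}+r^{m-1}$.

For the lower bound, write $p=(\gamma(y),y)$. Take $m$ equally spaced points $x$ on the circle $|x-\gamma(y)|=r$. The open discs of radius $r/m$ around them are disjoint, so one of these discs contains none of the $m-1$ numbers $\gamma_i(y)$. Apply Lemma~\ref{l:grad}(b) at its centre, with $\varepsilon=1/m$.
\end{proof}

\section{The effect of a bi-Lipschitz map on the polygon}\label{s:lip}

For a root $\beta$ of $g_x$, the symbols $h(\beta)$, $s_\beta$, $W_\beta$ refer to $g$. Let $L\ge1$ be a Lipschitz constant for both $\varphi$ and $\varphi^{-1}$. Since $\|\grad f(z)\|=\limsup_{w\to z}|f(w)-f(z)|/\|w-z\|$, and likewise for $g$, we have
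\begin{equation}\label{e:HP}
\|\grad f(z)\|\asymp\|\grad g(\varphi(z))\|.
\end{equation}
Let $\gamma$ be a root of $f_x$ and $\beta$ a root of $g_x$, and let $p\in\gamma_*$, $p'\in\beta_*$. If $r\ge\|\varphi(p)-p'\|$, then $\varphi(B(p,r))\subset B(p',2Lr)$ and $\varphi^{-1}(B(p',r))\subset B(p,2Lr)$. So \eqref{e:HP} and Proposition~\ref{p:balls} give
\begin{equation}\label{e:key}
W_\gamma(r,\|p\|)\asymp W_\beta(r,\|p'\|)\qquad\text{whenever } r\ge\|\varphi(p)-p'\|.
\end{equation}
We use this relation twice: to compare the polygons, and to find the arc $\beta$.

\begin{lemma}\label{l:compare}
Let $\gamma$ be a polar arc of $f$ of degree $d>1$, and let $\beta$ be a root of $g_x$. Suppose that
\begin{equation}\label{e:close}
\dist(\varphi(p),\beta_*)\lesssim\|p\|^d
\end{equation}
along some sequence of points $p\in\gamma_*\setminus\{0\}$ tending to $0$. Then $\beta$ is a polar arc of degree $d$, and $\ANP(g_x,\beta)=\ANP(f_x,\gamma)$.
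\end{lemma}

\begin{proof}
Put $h:=h(\gamma)$ and $t:=\|p\|$. Choose $p'\in\beta_*$ with $\|\varphi(p)-p'\|\lesssim t^d$. As $d>1$, we have $\|p'\|\asymp t$. The point $\varphi^{-1}(p')$ lies in a ball of radius $\lesssim t^d$ around $p$, on which $\|\grad f\|\lesssim t^{h-1}$ by Proposition~\ref{p:balls} and \eqref{e:width}. Therefore
\[
|g(p')-f(p)|=|f(\varphi^{-1}(p'))-f(p)|\lesssim t^{d+h-1}=o(t^h).
\]
Since $|f(p)|\asymp t^h$, we get $|g(p')|\asymp\|p'\|^h$. So $h(\beta)=h$, and $\beta$ is a polar arc.

For $0<q<d$ we may take $r=t^q$ in \eqref{e:key}, and \eqref{e:Ws} gives $s_\beta(q)=s_\gamma(q)$. By continuity, $s_\beta(d)=s_\gamma(d)=h-1$. Both functions are non-decreasing and bounded by $h-1$, so they also agree for $q\ge d$. Hence the polygons are equal, and so are the degrees, by Corollary~\ref{c:degree}.
\end{proof}

\begin{lemma}\label{l:exist}
Let $\gamma$ be a polar arc of $f$ of degree $d>1$. There is a polar arc $\beta$ of $g$ such that \eqref{e:close} holds for all $p\in\gamma_*$.
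\end{lemma}

\begin{proof}
Let $p\in\gamma_*\setminus\{0\}$ and write $\varphi(p)=(x,y)$. Choose a root $\beta$ of $g_x$ minimising $r:=|x-\beta(y)|$, and put $p':=(\beta(y),y)$. We apply \eqref{e:key}, then Lemma~\ref{l:grad}(b) to $g$ with $\varepsilon=1$, and then \eqref{e:HP} and \eqref{e:onpolar}:
\[
W_\gamma(r,\|p\|)\asymp W_\beta(r,\|p'\|)\asymp\|\grad g(\varphi(p))\|\asymp\|p\|^{h(\gamma)-1}.
\]
By \eqref{e:width}, $r\le C\|p\|^d$ for a constant $C$ independent of $p$.

It remains to make $\beta$ independent of $p$. Near $0$, the punctured disc $\gamma_*\setminus\{0\}$ is covered by its finitely many closed subsets
\[
A_\beta:=\bigl\{p\in\gamma_*\setminus\{0\}\bigm|\dist(\varphi(p),\beta_*)\le C\|p\|^d\bigr\},
\]
indexed by the roots of $g_x$. Discard those which do not accumulate at $0$. By Lemma~\ref{l:compare}, the remaining $\beta$ are polar arcs of degree $d$. If two of them have different canyons, then their sets $A_\beta$ are disjoint near $0$, by Lemma~\ref{l:contact}. As a punctured disc is connected, they all have the same canyon. By Lemma~\ref{l:contact}(ii), any one of them satisfies \eqref{e:close} for all $p\in\gamma_*$.
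\end{proof}

\begin{theorem}\label{t:main}
Let $f,g:(\C^2,0)\to(\C,0)$ be holomorphic germs, mini-regular in $x$, with $f=g\circ\varphi$ for a bi-Lipschitz homeomorphism germ $\varphi$ of $(\C^2,0)$. Let $\cC=\GC(\gamma_*)$ be a gradient canyon of $f$ of degree $d>1$.
\begin{enumerate}
\item[(a)] All polar arcs contained in $\cC$ have degree $d$, canyon $\cC$, and the same augmented Newton polygon, denoted by $\ANP(f_x,\cC)$.
\item[(b)] The polar arcs $\beta$ of $g$ which satisfy \eqref{e:close} for all $p\in\gamma_*$ define a single canyon $\Phi(\cC)$. It has degree $d$ and depends only on $\cC$ and $\varphi$, and
\[
\ANP(f_x,\cC)=\ANP\bigl(g_x,\Phi(\cC)\bigr).
\]
\item[(c)] The map $\Phi$ is a bijection between the canyons of degree $>1$ of $f$ and those of $g$. It coincides with the correspondence given by canyon disks.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{l:contact}(ii), we may apply Lemma~\ref{l:compare} with $g=f$ and $\varphi=\mathrm{id}$ to $\gamma$ and any polar arc contained in $\cC$.

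(b) Such arcs $\beta$ exist by Lemma~\ref{l:exist}. By Lemma~\ref{l:compare}, they have degree $d$ and the same polygon as $\gamma$. Any two of them satisfy Lemma~\ref{l:contact}(iii) with $e=d$ and $z=\varphi(p)$, so they have the same canyon. By Lemma~\ref{l:contact}(ii) and the Lipschitz property of $\varphi$, condition \eqref{e:close} is unchanged if $\gamma$ is replaced by another polar arc in $\cC$.

(c) Write $\Phi(\cC)=\GC(\beta_*)$ with $\beta$ as in (b). Let $\Psi$ be the map which (b) associates with $\varphi^{-1}$, and write in the same way $\Psi(\Phi(\cC))=\GC(\alpha_*)$. For $p\in\gamma_*$, the point $\varphi(p)$ is within $O(\|p\|^d)$ of some $p'\in\beta_*$, and $\varphi^{-1}(p')$ is within $O(\|p\|^d)$ of $\alpha_*$. Thus $\dist(p,\alpha_*)\lesssim\|p\|^d$, so $\alpha_*\in\cC$, and $\Psi(\Phi(\cC))=\cC$ by (a). By symmetry, $\Psi$ is the inverse of $\Phi$.

Finally, suppose that the canyon disks match $\cC$ with $\GC(\tilde\beta_*)$, and take the sequence of points $z$ given by \eqref{e:PT}. Then $\varphi(z)$ is within $O(\|z\|^e)$ of $\tilde\beta_*$. It is also within $O(\|z\|^e)$ of $\beta_*$, by \eqref{e:close} applied to a point of $\gamma_*$ nearest to $z$. Hence $k(\beta_*,\tilde\beta_*)\ge e$ by Lemma~\ref{l:contact}. The roots of $g_x$ have finitely many mutual contact orders, so for $e$ sufficiently close to $d$ this means $k(\beta_*,\tilde\beta_*)\ge d$. By (a) applied to $g$, we conclude that $\GC(\tilde\beta_*)=\Phi(\cC)$.
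\end{proof}

\section{An example}\label{s:example}

\begin{example}
We take from \cite[\S1]{PT} the topologically equivalent germs
\[
f=x^3+y^{12},\qquad g=x^3+x^2y^5+y^{12}.
\]
Here $f_x$ has the double root $\gamma=0$, while $g_x$ has the roots $\beta=0$ and $\beta=-\frac23y^5$. All of them have $h=12$. For either choice of $\beta$,
\[
W_\gamma(r,t)=t^{11}+r^2,\qquad W_\beta(r,t)=t^{11}+rt^5+r^2 .
\]
The exponents of these monomials are the vertices of the augmented polygons. They are $(0,11),(2,0)$ for $f$, with degree $11/2$, and $(0,11),(1,5),(2,0)$ for $g$, with degree $6$. By Theorem~\ref{t:main} the two germs are not bi-Lipschitz equivalent, as was shown in \cite{PT}.

The edge joining $(1,5)$ to $(2,0)$ is one of the intermediate edges for which \cite{MPT} needs the second-level invariants. In our terms, it records the maximum of $\|\grad g\|$ on the balls $B(p,\|p\|^q)$, with $p\in\beta_*$ and $q$ near $5$.
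\end{example}

\section*{Glossary of notation}

\begin{description}
\item[$\alpha_*$, $k(\alpha_*,\beta_*)$] curve germ of an arc; contact order (Section~\ref{s:prelim}).
\item[$h(\gamma)$, $d(\gamma)$, $\GC(\gamma_*)$] order of $f$ along $\gamma$; gradient degree; canyon (Section~\ref{s:prelim}).
\item[$\ANP(f_x,\gamma)$, $s_\gamma$] augmented polygon and its support function (Section~\ref{s:newton}).
\item[$c_i$, $P_\gamma$, $W_\gamma$] the orders $\ord(\gamma-\gamma_i)$ and the functions built from them (Section~\ref{s:newton}).
\item[$\Phi$] the bijection of canyons induced by $\varphi$ (Theorem~\ref{t:main}).
\end{description}

\begin{thebibliography}{MPT1}

\bibitem[HP]{HP} J.-P. Henry, A. Parusi\'nski, \emph{Existence of moduli for bi-Lipschitz equivalence of analytic functions}, Compositio Math. 136 (2003), 217--235.

\bibitem[HP1]{HP1} J.-P. Henry, A. Parusi\'nski, \emph{Invariants of bi-Lipschitz equivalence of real analytic functions}, Banach Center Publ. 65 (2004), 67--75.

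\bibitem[KKP]{KKP} S. Koike, T.-C. Kuo, L. P\u aunescu, \emph{A'Campo curvature bumps and the Dirac phenomenon near a singular point}, Proc. London Math. Soc. 111 (2015), 717--748.

\bibitem[KoP]{KoP} S. Koike, A. Parusi\'nski, \emph{Equivalence relations for two variable real analytic function germs}, J. Math. Soc. Japan 65 (2013), 237--276; arXiv:0801.2650.

\bibitem[KP]{KP} T.-C. Kuo, A. Parusi\'nski, \emph{Newton polygon relative to an arc}, in: Real and Complex Singularities (S\~ao Carlos, 1998), Chapman \& Hall/CRC Res. Notes Math. 412 (2000), 76--93.

\bibitem[MPT]{MPT} P. Migus, L. P\u aunescu, M. Tib\u ar, \emph{Bi-Lipschitz invariance of Newton polygons along gradient canyons}, arXiv:2601.12897.

\bibitem[MPT1]{MPT1} P. Migus, L. P\u aunescu, M. Tib\u ar, \emph{On higher Lipschitz invariants}, arXiv:2504.13671.

\bibitem[Ng]{Ng} N. Nguyen, \emph{A bi-Lipschitz invariant for analytic function germs}, arXiv:2504.17250.

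\bibitem[PT]{PT} L. P\u aunescu, M. Tib\u ar, \emph{Concentration of curvature and Lipschitz invariants of holomorphic functions of two variables}, J. London Math. Soc. 100 (2019), 203--222; arXiv:1711.04643.

\end{thebibliography}

\end{document}
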